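\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{notat}{Notation}

\newcommand\cu{\underline{C}}
\newcommand\du{\underline{D}}
\newcommand\eu{\underline{E}}
\newcommand\au{\underline{A}}
\newcommand\bu{\underline{B}}
\newcommand\hrt{{\underline{Ht}}}
\newcommand\hw{{\underline{Hw}}}
\newcommand\z{{\mathbb{Z}}}
\newcommand\q{{\mathbb{Q}}}
\newcommand\one{\mathbf{1}}
\newcommand\lan{\langle}
\newcommand\ra{\rangle}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator\ke{Ker}
\DeclareMathOperator\imm{Im}
\DeclareMathOperator\add{add}
\DeclareMathOperator\en{End}
\DeclareMathOperator\tr{tr}

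\begin{document}

\title{Weights and $t$-structures beyond transversality: in general triangulated categories, in tensor categories, and for motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondarko described bounded {\it transversal} weight and $t$-structures by means of semi-orthogonal families of semi-simple abelian subcategories. We extend his theorem to all pairs $(t,w)$ for which morphisms strictly respect the weight filtration on $t$-cohomology. Assuming neither boundedness nor semi-simplicity, we prove that strictness holds if and only if the filtration comes from $t$-exact semi-orthogonal decompositions of the category of $t$-bounded objects. For bounded pairs this describes the degeneration of weight spectral sequences in terms of generators, and so answers a question of Bondarko. We also characterize transversality when $w$ is unbounded.

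For bounded tensor structures we prove that strictness is automatic as soon as the heart of $t$ has a fibre functor. In the rigid characteristic zero case transversality is then equivalent to the existence of Chow--K\"unneth decompositions. Hence the motivic $t$-structure, if it exists, is transversal to the Chow weight structure over a perfect field of any characteristic.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let a triangulated category $\cu$ carry a $t$-structure $t$ and a weight structure $w$. Then $w$ defines a {\it weight filtration} $W_iH$ on the cohomology functor $H:\cu\to\hrt$. This paper describes the pairs $(t,w)$ for which morphisms respect this filtration strictly, as they do in mixed Hodge theory.

Our starting point is the main theorem of \cite{btrans} (Theorem 1.2.1 there). Bounded $t$ and $w$ are called {\it transversal} if objects of $\hrt$ have weight decompositions that lie in $\hrt$. The theorem says that such pairs correspond to generating families of semi-simple abelian subcategories $\au_i\subset\cu$ satisfying
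\begin{equation}\label{eold}
\au_i\perp\au_j[s]\quad\text{if } s<0,\ \text{ or } s>i-j,\ \text{ or } s=0 \text{ and } i\ne j.
\end{equation}
In \S3 of ibid. strictness is deduced from a weaker condition, the degeneration of weight spectral sequences at $E_2$. Three problems are left open in Remarks 1.2.3(1) and 3.2.4(1) of ibid. The first is to treat unbounded structures. The second is to describe the pairs satisfying the degeneration condition in terms of generators. The third is to compare degeneration with the stability of $\hw$ under $t$-truncations. One more criterion for transversality, again involving semi-simplicity, was given in \cite[\S1.4]{bmm}. The later papers known to us use the theorem in its original form; see \cite[\S5.4]{holi} and \cite{echter}.

Our main result, Theorem \ref{tmain}, applies to arbitrary $t$ and $w$. It says that strictness holds if and only if the weight filtration is induced by $t$-exact semi-orthogonal decompositions of the category $\cu^b$ of $t$-bounded objects. The essential point is that
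$$\cu(M,N[s])=0\quad\text{for all } s\in\z$$
whenever $M,N\in\hrt$ have weights $\le i$ and $>i$, respectively, with respect to the filtration. In the transversal case this is immediate from the orthogonality axioms. In general it is not, since $M$ need not belong to $\cu^{w\le i}$. For bounded $t$ and $w$ we obtain a classification: weight spectral sequences degenerate if and only if $\hrt$ is glued from a semi-orthogonal family of abelian (not necessarily semi-simple) categories $\au_i$ and all objects of $\hw$ are iterated extensions of objects of the $\au_i[-i]$. Bondarko's theorem is the case where $\hw$ contains all the $\au_i[-i]$. Theorem \ref{ttrans} singles out the transversal pairs, for $t$ bounded and $w$ arbitrary.

In tensor categories most of the hypotheses become redundant (Theorem \ref{ttens}). If $t$ and $w$ are bounded and compatible with $\otimes$, and $\hrt$ has a fibre functor, then weight spectral sequences always degenerate. This requires no rigidity, no enhancement, and no restriction on the characteristic. If moreover $\cu$ is rigid and the characteristic is zero, then $t$ and $w$ are transversal as soon as the categories $\hrt\cap\cu^{w=i}$ generate $\cu$. Their semi-simplicity and mutual orthogonality need not be assumed. It follows that a motivic $t$-structure (whose existence remains conjectural) must be transversal to the Chow weight structure. Over fields of characteristic zero this is contained in \cite{beil}, where the Hodge index theorem is used. In positive characteristic it is a separate hypothesis in \cite{bmm}.

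Several of our tools are borrowed. Lemma \ref{lel}(2) is a special case of a result of J\o rgensen and Kato \cite{jk}. The gluing in Lemma \ref{lglue} is standard; compare \cite{btrans} and \cite{cp}. Weight filtrations on triangulated categories were studied in the appendices of \cite{bvk}. The cancellation argument in Theorem \ref{ttrans} is modelled on the minimal weight filtrations of Wildeshaus \cite{wild}. The idea of transporting the vanishing of exterior powers to weight complexes comes from \cite{bcons}. There it rests on the monoidality of the weight complex functor, which is known for enhanced categories \cite{aoki}; our Lemma \ref{lkey} replaces this fact.

The paper is organized as follows. In \S\ref{sgen} we prove the main theorem and the criteria for transversality. In \S\ref{stens} we treat tensor categories. In \S\ref{sex} we show that neither of the two conditions in the third problem above implies the other, give examples showing that the main restrictions in our statements are needed, and discuss motives.

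\begin{notat}
Our conventions are those of \cite{btrans}, except that $t$ and $w$ are not assumed to be bounded unless we say so. Thus $\cu^{t\le n}=\cu^{t\le 0}[-n]$, whereas $\cu^{w\le i}=\cu^{w\le0}[i]$, $\cu^{w\ge i}=\cu^{w\ge0}[i]$, and $\cu^{w\le i}\perp\cu^{w\ge i+1}$. Here $D\perp E$ means that there are no non-zero morphisms from objects of $D$ to objects of $E$. A {\it weight decomposition} is a distinguished triangle
$$w_{\le i}X\to X\to w_{\ge i+1}X$$
with outer terms in $\cu^{w\le i}$ and $\cu^{w\ge i+1}$. It is {\it nice} if its three terms lie in $\hrt$. We call $t$ and $w$ {\it transversal} if every object of $\hrt$ has a nice decomposition for every $i\in\z$.

The hearts are denoted by $\hrt$ and $\hw=\cu^{w=0}$. We write $H$ for the zeroth $t$-cohomology functor, $H^n(X)=H(X[n])$, and $\tau_{=n}X=H^n(X)[-n]$. A morphism is a {\it ghost} if all the $H^n$ kill it.

Subcategories are strictly full. $D*E$ is the class of all $X$ that fit into a distinguished triangle $X'\to X\to X''$ with $X'\in D$ and $X''\in E$; this operation is associative. The {\it envelope} of $D$ is the smallest extension-stable class containing $D$ and $0$. We write $\lan D\ra$ for the triangulated subcategory generated by $D$, and say that $D$ {\it densely generates} $\cu$ if every object is a retract of an object of $\lan D\ra$. The retracts of finite sums of objects of $D$ form $\add D$. A subcategory $\bu$ is {\it negative} if $\bu\perp\bu[s]$ for all $s>0$. The {\it fibre} of a morphism is its cone shifted by $[-1]$.
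\end{notat}

\section{Strictly compatible weight and \texorpdfstring{$t$}{t}-structures: the general case}\label{sgen}

We collect known and elementary facts in \S\ref{saux}. The main theorem is proved in \S\ref{smain}, and in \S\ref{strans} we compare it with transversality.

\subsection{Auxiliary statements}\label{saux}

We use the following properties of weight structures. Assertions 1--3 can be found in \cite[\S\S1.3, 1.5, 2.1]{bws}, and assertion 4 is \cite[Corollary 2.1.2]{bs}.

\begin{lem}\label{lw}
1. The classes $\cu^{w\le i}$ and $\cu^{w\ge i}$ are stable under extensions and retracts, and $\cu^{w\le i}$ is the left orthogonal of $\cu^{w\ge i+1}$.

2. If $w$ is bounded, then $\cu^{w\le i}$ (resp. $\cu^{w\ge i}$) is the envelope of the union of the $\hw[m]$ for $m\le i$ (resp. $m\ge i$).

3. The object
$$W_iH(X)=\imm(H(w_{\le i}X)\to H(X))=\ke(H(X)\to H(w_{\ge i+1}X))$$
does not depend on the weight decomposition. The $W_iH$ form an increasing sequence of subfunctors of $H$.

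4. If a negative additive subcategory $\bu$ densely generates $\cu$, then there is a unique weight structure whose heart contains $\bu$. It is bounded, and its heart is $\add\bu$.
\end{lem}

Let $w$ be bounded. For $X\in\cu$ choose weight decompositions
$X_i\stackrel{u_i}{\to}X\stackrel{v_{i+1}}{\to}Y_{i+1}$ with $X_i=0$ for $i\ll0$ and $X_i=X$ for $i\gg0$. By orthogonality $u_{i-1}$ factors through $u_i$. The octahedral axiom gives distinguished triangles
\begin{equation}\label{etower}
X_{i-1}\to X_i\stackrel{\alpha_i}{\to}P_i\stackrel{\partial_i}{\to}X_{i-1}[1],\qquad
P_i\stackrel{\beta_i}{\to}Y_i\to Y_{i+1}\stackrel{\partial'_i}{\to}P_i[1]
\end{equation}
such that $\beta_i\alpha_i=v_iu_i$ and $\alpha_{i-1}[1]\circ\partial_i=\partial'_{i-1}\circ\beta_i$. Denote the latter morphism by $d_i:P_i\to P_{i-1}[1]$. The two triangles show that $P_i\in\cu^{w=i}$. We call these data a {\it weight tower} for $X$. It yields the {\it weight spectral sequence}
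$$T(X):\quad E_1^{pq}=H^{p+q}(P_{-p})\Longrightarrow H^{p+q}(X),$$
whose first differential is induced by the $d_i$.

\begin{lem}\label{lss}
Let $w$ be bounded.

1. $T(X)$ is functorial in $X$ from $E_2$ on. The functors $X\mapsto E_2^{pq}(X)$ are homological, and $E_2^{pq}(X[1])\cong E_2^{p+1,q}(X)$.

2. If $T(X)$ degenerates at $E_2$ for all $X$, then all the $W_iH$ are homological.
\end{lem}

For assertion 1 see \cite[Theorem 2.3.2]{bws} and \cite[Theorem 2.1.2]{bwcp}. Assertion 2 is \cite[Proposition 3.1.2(II)]{btrans}.

\begin{lem}\label{lel}
1. Let $W$ be an exact subfunctor of the identity of an abelian category. Then $\{M:WM=M\}$ and $\{M:WM=0\}$ are Serre subcategories with zero intersection. For any $M$ the first one contains $WM$ and the second one contains $M/WM$.

2. Let $\du,\eu$ be triangulated subcategories of a triangulated category $\cu'$ with $\du\cap\eu=0$ and $\du*\eu=\cu'$. Then $\du\perp\eu$.

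3. If $t$ is bounded, then $\cu$ is idempotent complete and ghost endomorphisms are nilpotent.
\end{lem}
\begin{proof}
1. These subcategories are the kernels of the exact functors $\id/W$ and $W$. By exactness $W(M/WM)$ is the image of $WM$ in $M/WM$. So it vanishes, and then $WWM=WM$.

2. Let $f:D\to E$ be a morphism with $D\in\du$ and $E\in\eu$, and let $Z$ be its fibre. Choose a triangle $D'\to Z\to E'$ with $D'\in\du$ and $E'\in\eu$. The cone of the composition $D'\to Z\to D$ lies in $\du$. It is also an extension of $E$ by $E'$, so it vanishes. Thus $Z\to D$ has a section, and $f=0$.

3. The first statement is the main theorem of \cite{lc}. Let $h$ be a ghost endomorphism of $X\neq0$, and let $n$ be maximal with $H^n(X)\ne0$. Then $h$ factors through $\iota:\tau_{\le n-1}X\to X$. By induction on the number of non-zero cohomology objects, $h^m\iota=0$ for some $m$. Hence $h^{m+1}=0$.
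\end{proof}

\begin{defi}\label{dadm}
1. A {\it semi-orthogonal decomposition} of a triangulated category $\cu'$ is a pair of triangulated subcategories $(\du,\eu)$ with $\du\perp\eu$ and $\cu'=\du*\eu$. The corresponding triangles $LX\to X\to RX$ are functorial, and the {\it projections} $L,R$ are exact functors. A decomposition of $\cu^b$ is {\it $t$-exact} if $L$ and $R$ map $\hrt$ into itself.

2. A family $\{\au_i\subset\cu\}_{i\in\z}$ is {\it admissible} if $\lan\bigcup_i\au_i\ra=\cu$, each $\au_i$ is the heart of a bounded $t$-structure on $\lan\au_i\ra$, and
\begin{equation}\label{enew}
\au_i\perp\au_j[s]\quad\text{if } i<j,\ \text{ or if } i>j \text{ and } s\le0.
\end{equation}
\end{defi}

In contrast with (\ref{eold}), nothing is required here for $i\ge j$ and $s>0$.

\begin{lem}\label{lglue}
Let $\{\au_i\}$ be admissible. Then the envelope of $\bigcup_i\au_i$ is the heart of a bounded $t$-structure on $\cu$. For every $i$ the pair $(\lan\bigcup_{j\le i}\au_j\ra,\lan\bigcup_{j>i}\au_j\ra)$ is a $t$-exact semi-orthogonal decomposition.
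\end{lem}
\begin{proof}
Put $\cu_i=\lan\au_i\ra$, and let $(\cu_i^{\le0},\cu_i^{\ge0})$ be its $t$-structure. For $i<j$ we have $\cu_i\perp\cu_j$, whence $\cu_j*\cu_i\subset\cu_i*\cu_j$. So every object of $\cu$ lies in some $\cu_a*\cu_{a+1}*\dots*\cu_b$. This gives the semi-orthogonal decompositions; denote their projections by $L_i,R_i$.

Let $\cu^{t\le0}$ and $\cu^{t\ge0}$ be the envelopes of $\bigcup\cu_i^{\le0}$ and $\bigcup\cu_i^{\ge0}$. By (\ref{enew}) we have $\cu^{t\le0}\perp\cu^{t\ge1}$. For $i<j$ we also have $\cu_j^{\le0}\perp\cu_i^{\ge0}$, whence $\cu_i^{\ge1}*\cu_j^{\le0}\subset\cu_j^{\le0}*\cu_i^{\ge1}$. As $\cu_i=\cu_i^{\le0}*\cu_i^{\ge1}$, we obtain
$$\cu_a*\dots*\cu_b\subset(\cu_a^{\le0}*\dots*\cu_b^{\le0})*(\cu_a^{\ge1}*\dots*\cu_b^{\ge1}).$$
So $t$ is a $t$-structure. It is bounded since its heart generates $\cu$.

On each $\cu_j$ the functors $L_i$ and $R_i$ act either as the identity or as zero. Hence they preserve $\cu^{t\le0}$ and $\cu^{t\ge0}$. For the same reason $R_{i-1}L_i$ maps $\hrt$ into $\cu_i^{\le0}\cap\cu_i^{\ge0}=\au_i$. Finally, every $M$ is an iterated extension of finitely many objects $R_{i-1}L_iM$.
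\end{proof}

\subsection{Strict compatibility: equivalent definitions and the classification}\label{smain}

\begin{theo}\label{tmain}
I. For arbitrary $t$ and $w$ the following conditions are equivalent ($i$ runs through $\z$).

(i) For any morphism $f:X\to Y$ in $\cu$ the image of $W_iH(X)$ under $H(f)$ equals $W_iH(Y)\cap\imm H(f)$.

(i') The functors $W_iH$ are homological.

(ii) An object of $H(\cu^{w\le i})$ and an object of $H(\cu^{w\ge i+1})$ never have a common non-zero subquotient.

(iii) There are exact subfunctors $W_{\le i}$ of the identity of $\hrt$ such that $W_iH=W_{\le i}\circ H$.

(iv) There are $t$-exact semi-orthogonal decompositions $(\cu_{\le i},\cu_{\ge i+1})$ of $\cu^b$ such that $H(\cu^{w\le i})\subset\cu_{\le i}$ and $H(\cu^{w\ge i+1})\subset\cu_{\ge i+1}$.

\smallskip
If they hold, put
$$\au_{\le i}=\{M:W_{\le i}M=M\},\quad\au_{\ge i}=\{M:W_{\le i-1}M=0\}.$$
Then $\cu_{\le i}$ (resp. $\cu_{\ge i}$) necessarily consists of those $X\in\cu^b$ for which all $H^n(X)$ lie in $\au_{\le i}$ (resp. in $\au_{\ge i}$).

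\smallskip
II. If $t$ and $w$ are bounded, then these conditions are also equivalent to each of the following.

(v) $T(X)$ degenerates at $E_2$ for all $X\in\cu$.

(v') $T(M)$ degenerates at $E_2$ for all $M\in\hrt$.

(vi) There is an admissible family $\{\au_i\}$ such that $\hrt$ is the envelope of $\bigcup_i\au_i$ and $\hw$ is contained in the envelope of $\bigcup_i\au_i[-i]$.

The family in (vi) is unique: $\au_i=\au_{\le i}\cap\au_{\ge i}$.
\end{theo}

\begin{proof}
{\bf (i) $\iff$ (i').} For a distinguished triangle $X\stackrel{f}{\to}Y\to Z$ the kernel of $W_iH(Y)\to W_iH(Z)$ is $W_iH(Y)\cap\imm H(f)$.

\smallskip
{\bf (i') $\implies$ (iii).} Let $W_{\le i}$ be the restriction of $W_iH$ to $\hrt$. The homological functor $W_iH$ kills $\cu^{t\le-1}$ and $\cu^{t\ge1}$, since $H$ does. So $W_{\le i}$ is exact, and $W_iH$ inverts both arrows in $X\leftarrow\tau_{\le0}X\to H(X)$.

\smallskip
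{\bf (iii) $\implies$ (ii).} We have $W_iH=H$ on $\cu^{w\le i}$ and $W_iH=0$ on $\cu^{w\ge i+1}$. Hence
\begin{equation}\label{epure}
H(\cu^{w\le i})\subset\au_{\le i},\qquad H(\cu^{w\ge i+1})\subset\au_{\ge i+1},
\end{equation}
and Lemma \ref{lel}(1) applies.

\smallskip
{\bf (ii) $\implies$ (i).} Consider the quotient of $W_iH(Y)\cap\imm H(f)$ by the image of $W_iH(X)$. It is a subquotient of $W_iH(Y)$, hence of $H(w_{\le i}Y)$. It is also a subquotient of $H(X)/W_iH(X)\subset H(w_{\ge i+1}X)$. So it vanishes.

\smallskip
{\bf (iii) $\implies$ (iv).} This is the main step. Fix $i$, and consider the homological functors
$$F^n=W_{\le i}\circ H^n,\qquad G^n=H^n/F^n.$$
Let $\du$ (resp. $\eu$) be the subcategory of objects of $\cu$ killed by all $G^n$ (resp. by all $F^n$). Both are triangulated. Put $\cu_{\le i}=\du\cap\cu^b$ and $\cu_{\ge i+1}=\eu\cap\cu^b$. These two categories have zero intersection, since a bounded object without cohomology is zero.

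We first show that $\du$ has enough objects:
\begin{equation}\label{eappr}
\begin{gathered}
\text{for any $Z\in\cu$ and $n\in\z$ there is a morphism $U\to Z$ such that}\\
\text{$U\in\du\cap\cu^{t\le n}$ and $F^n(U)\to F^n(Z)$ is an epimorphism.}
\end{gathered}
\end{equation}
Take $U=\tau_{\le n}(w_{\le i-n}Z)$. For $m>n$ we have $H^m(U)=0$. For $m\le n$ we have $H^m(U)=H((w_{\le i-n}Z)[m])$, which lies in $\au_{\le i}$ by (\ref{epure}). So $U\in\du$. The image of $F^n(U)=H^n(U)$ in $H^n(Z)$ is $W_iH(Z[n])=F^n(Z)$, by the definition of $W_iH$. This proves (\ref{eappr}).

Now let $X\in\cu^{t\ge a}\cap\cu^{t\le b}$ with $a\le b$. We construct morphisms
$$X=Z_b\to Z_{b-1}\to\dots\to Z_{a-1}$$
that are inverted by all $G^m$, such that $Z_n\in\cu^{t\le b}$ and $F^m(Z_n)=0$ for $m>n$. Given $Z_n$, let $Z_{n-1}$ be a cone of the morphism $U\to Z_n$ provided by (\ref{eappr}). In the exact sequence
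$$F^m(U)\to F^m(Z_n)\to F^m(Z_{n-1})\to F^{m+1}(U)$$
with $m\ge n$, the first arrow is an epimorphism and the last term is zero. So $F^m(Z_{n-1})=0$ for $m\ge n$. The other two requirements hold because $U\in\du\cap\cu^{t\le b}$.

Put $X''=\tau_{\ge a}Z_{a-1}$. This object is bounded and is killed by all $F^m$, so it belongs to $\cu_{\ge i+1}$. The morphism $X\to X''$ is inverted by $G^m$ for $m\ge a$ by construction, and for $m<a$ because both sides vanish. Therefore its fibre belongs to $\cu_{\le i}$. We have proved that $\cu^b=\cu_{\le i}*\cu_{\ge i+1}$, and Lemma \ref{lel}(2) gives $\cu_{\le i}\perp\cu_{\ge i+1}$.

The components of $M\in\hrt$ are $W_{\le i}M$ and $M/W_{\le i}M$, so the decomposition is $t$-exact. The inclusions required in (iv) follow from (\ref{epure}).

\smallskip
{\bf (iv) $\implies$ (ii).} The two projections restrict to exact endofunctors of $\hrt$. Their kernels $\hrt\cap\cu_{\ge i+1}$ and $\hrt\cap\cu_{\le i}$ are therefore Serre subcategories with zero intersection. This gives (ii).

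Moreover, any $M\in\au_{\le i}$ is a quotient of $H(w_{\le i}M)$, so $\au_{\le i}\subset\cu_{\le i}$. Dually, $\au_{\ge i+1}\subset\cu_{\ge i+1}$. Thus the components of any decomposition as in (iv) contain those of the decomposition constructed above. Hence the two decompositions coincide, and part I is proved.

\smallskip
From now on $t$ and $w$ are bounded. Clearly (v) implies (v'), and it implies (i') by Lemma \ref{lss}(2).

\smallskip
{\bf (iii) $\implies$ (v).} By (\ref{epure}), $E_1^{pq}$ and all its subquotients lie in $\au_{\le q}\cap\au_{\ge q}$. The differentials of $E_r$ change $q$ when $r\ge2$, so they vanish.

\smallskip
{\bf (v') $\implies$ (v).} For $M\in\hrt$ we have $E_2^{pq}(M)=E_\infty^{pq}(M)=0$ unless $p+q=0$. By Lemma \ref{lss}(1), $E_2^{pq}$ kills $\cu^{t\le n}$ if $p+q>n$, and kills $\cu^{t\ge n+1}$ if $p+q\le n$. So in total degree $n$ the morphism $E_2(\tau_{\le n}X)\to E_2(X)$ is an epimorphism, and its source consists of permanent cycles. Hence so does its target. Since $n$ is arbitrary, $T(X)$ degenerates.

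\smallskip
{\bf (iii) and (iv) $\implies$ (vi).} Put $\au_i=\au_{\le i}\cap\au_{\ge i}$. This is a Serre subcategory of $\hrt$. So $\lan\au_i\ra$ consists of the objects with cohomology in $\au_i$, and $t$ restricts to it with heart $\au_i$. As $w$ is bounded, the filtration $W_{\le i}M$ of any $M\in\hrt$ is finite; its factors lie in the $\au_i$. Thus $\hrt$ is the envelope of $\bigcup\au_i$, and the family generates $\cu$.

Condition (\ref{enew}) holds for $i<j$ by (iv), for $s<0$ by the axioms of $t$, and for $i>j$ and $s=0$ because $\au_i\cap\au_j=0$. Lastly, for $P\in\hw$ we have $H^i(P)\in\au_i$ by (\ref{epure}). So $P$ lies in the envelope of $\bigcup\au_i[-i]$.

\smallskip
{\bf (vi) $\implies$ (iv).} A bounded $t$-structure is determined by its heart, so Lemma \ref{lglue} provides $t$-exact decompositions $(\cu_{\le i},\cu_{\ge i+1})$. Since $\hrt\cap\cu_{\le i}$ is a Serre subcategory, the class $\{X:H(X)\in\cu_{\le i}\}$ is extension-stable. It contains $\au_j[m-j]$ for all $j$ and all $m\le i$, because $H$ kills this category unless $j=m$. So it contains $\hw[m]$ for $m\le i$, and hence $\cu^{w\le i}$ by Lemma \ref{lw}(2). The other inclusion is dual.

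The proof of Lemma \ref{lglue} also gives $\au_i=\hrt\cap\cu_{\le i}\cap\cu_{\ge i}$. So the uniqueness of the family follows from part I.
\end{proof}

\begin{defi}
We call $t$ and $w$ {\it strictly compatible} if they satisfy the conditions of Theorem \ref{tmain}(I). In this case we put $\au_i=\au_{\le i}\cap\au_{\ge i}$.
\end{defi}

\begin{coro}\label{cclass}
The map $(t,w)\mapsto(\{\au_i\},\hw)$ is a bijection from bounded strictly compatible pairs on $\cu$ to pairs $(\{\au_i\},\bu)$, where $\{\au_i\}$ is admissible and $\bu=\add\bu$ is a negative densely generating subcategory contained in the envelope of $\bigcup_i\au_i[-i]$.
\end{coro}
\begin{proof}
Lemmas \ref{lglue} and \ref{lw}(4) produce $t$ and $w$ from $(\{\au_i\},\bu)$. The two constructions are mutually inverse by Theorem \ref{tmain}(II).
\end{proof}

The decompositions of $\cu^b$ do not always extend to $\cu$; see Proposition \ref{punb}(1). They do extend in the presence of coproducts.

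\begin{pr}\label{pcopr}
Let $t$ and $w$ be strictly compatible, with $t$ non-degenerate. Assume that $\cu$ has countable coproducts and that $\cu^{t\ge0}$ and $\cu^{w\ge0}$ are closed under them. Then the objects with all cohomology in $\au_{\le i}$ and those with all cohomology in $\au_{\ge i+1}$ form a semi-orthogonal decomposition of $\cu$.
\end{pr}
\begin{proof}
We keep the notation $F^m,G^m,\du,\eu$ from the proof of the theorem. Countable coproducts of $t$-decompositions are $t$-decompositions, and similarly for weight decompositions. Hence countable coproducts are exact in $\hrt$, and $H^m$, $F^m$, $G^m$ respect them.

Put $Z_0=X$. Given $Z_n$, take morphisms $U_m\to Z_n$ as in (\ref{eappr}) for all degrees $m\in\z$, and let $Z_{n+1}$ be a cone of $\coprod_mU_m\to Z_n$. Then $Z_n\to Z_{n+1}$ is killed by all $F^m$ and inverted by all $G^m$. Let $Z$ be the homotopy colimit, that is, a cone of $1-\mathrm{shift}:\coprod Z_n\to\coprod Z_n$. The functor $F^m$ sends $1-\mathrm{shift}$ to the identity, and $G^m$ sends it to a split monomorphism with cokernel $G^m(X)$. So $Z\in\eu$, and the fibre of $X\to Z$ lies in $\du$. Since $t$ is non-degenerate, $\du\cap\eu=0$, and Lemma \ref{lel}(2) applies.
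\end{proof}

\subsection{Transversality for unbounded weight structures}\label{strans}

\begin{theo}\label{ttrans}
Let $t$ be bounded and $w$ arbitrary. The following conditions are equivalent.

(i) $t$ and $w$ are transversal.

(ii) $t$ and $w$ are strictly compatible, and $\au_i\subset\cu^{w=i}$ for all $i$.

(iii) $t$ and $w$ are strictly compatible, and for any morphism $f:P\to Q$ in $\hw$ there is $g:Q\to P$ such that $fgf-f$ is a ghost.

If they hold, then all short exact sequences in $\au_i$ split, and any $P\in\hw$ is isomorphic to $\bigoplus_n\tau_{=n}P$.
\end{theo}
\begin{proof}
{\bf (i) $\implies$ (ii).} Put $\mathcal T_i=\hrt\cap\cu^{w\le i}$ and $\mathcal F_i=\hrt\cap\cu^{w\ge i}$. By (i), $(\mathcal T_i,\mathcal F_{i+1})$ is a torsion pair in $\hrt$. In particular, $\mathcal T_i$ is closed under quotients. Let $N\subset M\in\mathcal T_i$ and $N''\in\mathcal F_{i+1}$. Any morphism $N\to N''$ extends to $M$, since $M/N\perp N''[1]$, and therefore vanishes. So $N\in\mathcal T_i$. Thus $\mathcal T_i$ is a Serre subcategory, and dually so is $\mathcal F_{i+1}$.

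We claim that $H^n(X)\in\mathcal T_n$ for all $X\in\cu^{w\le0}$ and all $n$. We use induction on the number of non-zero cohomology objects. Let $n$ be maximal with $H^n(X)\ne0$. For $N''\in\mathcal F_{n+1}$ we have $\cu(H^n(X),N'')=\cu(X,N''[-n])=0$, so $H^n(X)\in\mathcal T_n$. The triangle $H^n(X)[-n-1]\to\tau_{\le n-1}X\to X$ then shows that $\tau_{\le n-1}X\in\cu^{w\le0}$, and the claim follows.

So $H(\cu^{w\le i})\subset\mathcal T_i$, and dually $H(\cu^{w\ge i+1})\subset\mathcal F_{i+1}$. This gives condition (ii) of Theorem \ref{tmain}. Computing $W_{\le i}$ from nice decompositions, we get $\au_i=\mathcal T_i\cap\mathcal F_i\subset\cu^{w=i}$.

\smallskip
{\bf (ii) $\implies$ (iii).} Since $\au_i\perp\au_i[1]$, short exact sequences in $\au_i$ split. For $P\in\hw$ all the $\tau_{=n}P\in\au_n[-n]$ lie in $\hw$, and hence so do all the $\tau_{\le n}P$. As $\hw\perp\hw[1]$, we get $P\cong\bigoplus_n\tau_{=n}P$. Given $f$, choose $g_n$ in $\au_n$ with $H^n(f)g_nH^n(f)=H^n(f)$. The splittings of $P$ and $Q$ provide a morphism $g$ with $H^n(g)=g_n$ for all $n$.

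\smallskip
{\bf (iii) $\implies$ (i).} We prove that every $X$ is a cone of a ghost $\delta':Y'\to A'$ with $Y'\in\cu^{w\ge0}$ and $A'\in\cu^{w\le0}$. This suffices. Indeed, for $X=M[-i]$ with $M\in\hrt$, the objects $A'$ and $Y'[1]$ then have cohomology in degree $i$ only, so $A'[i]\to M\to Y'[i+1]$ is a nice decomposition.

A weight decomposition presents $X$ as a cone of some $\delta:Y\to A$ with $Y\in\cu^{w\ge0}$ and $A\in\cu^{w\le0}$. By (\ref{epure}), $I^n=\imm H^n(\delta)$ lies in $\au_n$. Consider
$$p:P=w_{\le0}Y\to Y,\qquad q:A\to Q=w_{\ge0}A.$$
Both $P$ and $Q$ lie in $\hw$. The image of $H^n(p)$ is $W_{\le n}H^n(Y)$, so the image of $H^n(\delta p)$ is $W_{\le n}I^n=I^n$. The kernel of $H^n(q)$ is $W_{\le n-1}H^n(A)$, so $H^n(q)$ is a monomorphism on $I^n$.

Choose $g$ as in (iii) for $f=q\delta p$, and put $s=pgq:A\to Y$ and $e=\delta s$. Then $H^n(qe\delta p)=H^n(q\delta p)$. Therefore $H^n(e)$ is a projector onto $I^n$ for every $n$. By Lemma \ref{lel}(3), $e^2-e$ is nilpotent. The usual lifting of idempotents gives $\phi\in\z[x]$ such that $\varepsilon=e\phi(e)$ is idempotent and $\varepsilon-e$ is a ghost.

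Let $R$ be the image of $\varepsilon$, with structure morphisms $\iota:R\to A$ and $\pi:A\to R$. For $\sigma=s\phi(e)\iota$ we have $\delta\sigma=\iota$, and so $(\pi\delta)\sigma=\id_R$. Hence there are decompositions $Y\cong R\oplus Y'$ and $A\cong R\oplus A'$ under which $\delta=\id_R\oplus\delta'$. Since $H^n(R)=I^n$, the morphism $\delta'$ is a ghost. Its cone is $X$, and $Y'$ and $A'$ are retracts of $Y$ and $A$.
\end{proof}

\begin{rema}
The description of transversal pairs by generators in \cite{btrans} is recovered as follows. A generating family of semi-simple abelian categories satisfying (\ref{eold}) is admissible, and $\bu=\add\bigcup_i\au_i[-i]$ is negative. Corollary \ref{cclass} yields a pair $(t,w)$, which is transversal by condition (ii) above. Conversely, for a bounded transversal pair, Theorem \ref{tmain}(vi) and the inclusions $\au_i\subset\cu^{w=i}$ give (\ref{eold}).
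\end{rema}

\section{Weight and \texorpdfstring{$t$}{t}-structures on tensor categories}\label{stens}

In this section $\cu$ is a tensor triangulated category: it is symmetric monoidal with unit $\one$, and $\otimes$ is exact in each variable, with the usual sign rules. We assume that $t$ and $w$ are bounded, and that both hearts contain $\one$ and are closed under $\otimes$. We call such a pair a {\it tensor pair}. In \S\ref{skey} we study the action of symmetric groups on weight towers, and in \S\ref{sauto} we deduce strict compatibility and criteria for transversality.

\subsection{Symmetric groups and weight towers}\label{skey}

By Lemma \ref{lw}(2) we have $\cu^{w\le i}\otimes\cu^{w\le j}\subset\cu^{w\le i+j}$ and $\cu^{w\ge i}\otimes\cu^{w\ge j}\subset\cu^{w\ge i+j}$.

Fix $X$, a weight tower (\ref{etower}) for it, and $n\ge1$. Put $G=\bigoplus_iP_i$ and $d=\bigoplus_id_i:G\to G[1]$. For $1\le k\le n$ put
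$$d^{(k)}=\id^{\otimes(k-1)}\otimes d\otimes\id^{\otimes(n-k)},\qquad d_{(k)}=\id^{\otimes(k-1)}\otimes d[-1]\otimes\id^{\otimes(n-k)}.$$
So $G^{\otimes n}$ is the source of $d^{(k)}$ and the target of $d_{(k)}$.

\begin{lem}\label{lkey}
If an element $a$ of the group ring $\en(\one)[S_n]$ acts as zero on $X^{\otimes n}$, then its action on $G^{\otimes n}$ has the form
$$\sum_{k=1}^n\bigl(g_k\circ d^{(k)}+d_{(k)}\circ h_k\bigr)$$
for some morphisms $g_k,h_k$.
\end{lem}
\begin{proof}
For $I=(i_1,\dots,i_n)\in\z^n$ put $|I|=\sum i_k$ and $P_I=\bigotimes_kP_{i_k}$. Define $X_I$, $Y_I$, $u_I$, $v_I$, $\alpha_I$, $\beta_I$ in the same way. It suffices to treat each component $a_{JI}:P_I\to P_J$ of the action of $a$ on $G^{\otimes n}=\bigoplus_IP_I$. It vanishes unless $|I|=|J|$, so assume $|I|=|J|=m$.

{\it Step 1: $\beta_Ja_{JI}\alpha_I=0$.} For $\sigma\in S_n$ we have
$$v_J\circ\sigma\circ u_I=\sigma\circ\bigotimes_k(v_{j_{\sigma(k)}}u_{i_k}).$$
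By orthogonality $v_ju_i=0$ for $i<j$. As $|I|=|J|$, the displayed morphism vanishes unless $j_{\sigma(k)}=i_k$ for all $k$. In that case it equals $\beta_J\circ\sigma\circ\alpha_I$. Summing over $\sigma$, we get $\beta_Ja_{JI}\alpha_I=v_J\,a\,u_I=0$.

{\it Step 2: $a_{JI}=g+h$ with $g\alpha_I=0$ and $\beta_Jh=0$.} Call a morphism {\it good} if its fibre lies in $\cu^{w\le m-1}$. Compositions of good morphisms are good. Any morphism from the source of a good morphism to an object of $\cu^{w\ge m}$ factors through that good morphism.

Changing one tensor factor at a time and using (\ref{etower}), we see that $\alpha_I$ is good and that the fibre $N$ of $\beta_J$ lies in $\cu^{w\ge m}$. By Step 1, $a_{JI}\alpha_I$ lifts to a morphism $X_I\to N$. This lift factors through $\alpha_I$. Let $h$ be the resulting composition $P_I\to N\to P_J$, and put $g=a_{JI}-h$.

{\it Step 3.} For $0\le k\le n$ put
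$$V_k=X_{i_1}\otimes\dots\otimes X_{i_k}\otimes P_{i_{k+1}}\otimes\dots\otimes P_{i_n},$$
and let $\gamma_k:V_k\to P_I$ be induced by the $\alpha$'s. We prove by induction on $k$ that any $g:P_I\to P_J$ with $g\gamma_k=0$ is a sum of morphisms factoring through the restrictions of $d^{(1)},\dots,d^{(k)}$ to $P_I$. The case $k=0$ is trivial.

Let $k>0$. Then $g\gamma_{k-1}$ vanishes on $V_k$, so it factors through $\id\otimes\partial_{i_k}\otimes\id:V_{k-1}\to S$, where
$$S=X_{i_1}\otimes\dots\otimes X_{i_{k-1}}\otimes X_{i_k-1}[1]\otimes P_{i_{k+1}}\otimes\dots\otimes P_{i_n}.$$
The morphism
$$S\to S'=P_{i_1}\otimes\dots\otimes P_{i_{k-1}}\otimes P_{i_k-1}[1]\otimes P_{i_{k+1}}\otimes\dots\otimes P_{i_n}$$
induced by the $\alpha$'s is good. So $S\to P_J$ extends to some $g':S'\to P_J$. The composition $V_{k-1}\to S\to S'$ equals $d^{(k)}\gamma_{k-1}$. Hence $(g-g'd^{(k)})\gamma_{k-1}=0$, and the inductive assumption applies.

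As $\gamma_n=\alpha_I$, this settles the summand $g$ of Step 2. The summand $h$ is treated by the same argument in $\cu^{op}$, using the second triangle in (\ref{etower}) and the equality $d_{j+1}=\partial'_j\beta_{j+1}$.
\end{proof}

\subsection{Automatic degeneration and criteria for transversality}\label{sauto}

A {\it fibre functor} is a faithful exact symmetric monoidal functor $\omega$ from $\hrt$ to finite-dimensional vector spaces over a field $K$. If one exists, then $\en(\one)$ is a subfield of $K$. By the K\"unneth formula for $t$-cohomology \cite{big}, $\Phi=\bigoplus_n\omega H^n$ is then a symmetric monoidal functor from $\cu$ to graded vector spaces (with the Koszul sign rule). It kills precisely the ghosts.

When $\cu$ is rigid, $f:X\to Y$ is called {\it negligible} if $\tr(gf)=0$ for all $g:Y\to X$. Negligible morphisms form a tensor ideal \cite[\S7.1]{ak}. Traces in $\cu$ are computed as supertraces after applying $\Phi$, so ghosts are negligible.

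\begin{theo}\label{ttens}
Let $(t,w)$ be a tensor pair, and let $\hrt$ have a fibre functor over $K$.

I. The structures $t$ and $w$ are strictly compatible. So all the conditions of Theorem \ref{tmain} hold.

II. If $\cu$ is rigid and $K$ has characteristic zero, then the following conditions are equivalent.

(i) $t$ and $w$ are transversal.

(ii) The categories $\hrt\cap\cu^{w=i}$, $i\in\z$, densely generate $\cu$.

(iii) The functors $\tau_{=n}$ preserve $\hw$.

(iv) Any $P\in\hw$ is a sum $P^+\oplus P^-$, where $P^+$ has cohomology in even degrees only and $P^-$ in odd degrees only.

(v) No non-zero object of $\hw$ has negligible identity.

(vi) All negligible morphisms in $\hw$ are ghosts.
\end{theo}
\begin{proof}
I. We verify condition (v') of Theorem \ref{tmain}. Let $M\in\hrt$ and $n=\dim\omega(M)+1$. The element $a=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\sigma$ acts as zero on $\omega(M)^{\otimes n}$, hence on $M^{\otimes n}$. Take $G$ and $d$ as in \S\ref{skey} for $X=M$. Then
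$$E=\ke\Phi(d)/\imm\Phi(d[-1])\cong\bigoplus_{p,q}\omega(E_2^{pq}(M)).$$

Suppose $\dim E\ge n$. Then there are homogeneous elements $z_1,\dots,z_n\in\ke\Phi(d)$ and linear forms $\varphi_1,\dots,\varphi_n$ on $\Phi(G)$ that vanish on $\imm\Phi(d[-1])$ and satisfy $\varphi_k(z_l)=\delta_{kl}$. Evaluate the form $x_1\otimes\dots\otimes x_n\mapsto\prod_k\varphi_k(x_k)$ on $a(z_1\otimes\dots\otimes z_n)$. The result is $1$, since only the identity permutation contributes. By Lemma \ref{lkey} the result is $0$, a contradiction.

So $\dim E\le\dim\omega(M)=\sum_{p,q}\dim\omega(E_\infty^{pq}(M))$. As $\omega$ is exact and faithful, $T(M)$ degenerates at $E_2$.

\smallskip
II. {\bf (i) $\implies$ (ii).} Combine Theorem \ref{tmain}(vi) with Theorem \ref{ttrans}(ii).

\smallskip
{\bf (ii) $\implies$ (iii).} By Lemma \ref{lw}(4), $\hw=\add\bigcup_i(\hrt[-i]\cap\hw)$. This category is stable under all $\tau_{=n}$.

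\smallskip
{\bf (iii) $\implies$ (iv).} All the $\tau_{\le n}P$ lie in $\hw$ and $\hw\perp\hw[1]$. So $P\cong\bigoplus_n\tau_{=n}P$.

\smallskip
{\bf (iv) $\implies$ (v).} The projector onto $P^\pm$ has trace $\pm\dim\Phi(P^\pm)$. If $\id_P$ is negligible, we get $\Phi(P)=0$, and so $P=0$.

\smallskip
{\bf (v) $\implies$ (vi).} For a partition $\lambda$ of $n$ let $e_\lambda\in\q[S_n]$ be the corresponding central idempotent. It acts as zero on the $n$-th tensor power of a super vector space of dimension $(p|q)$ if and only if $\lambda_{p+1}\ge q+1$; see \cite[Corollaire 1.9]{del}.

Suppose that $f:P\to Q$ is a negligible morphism in $\hw$ and that $\Phi(f)$ has rank $r>0$. A cone $X$ of $f$ has a weight tower with $P_0=Q$, $P_1=P[1]$, $d_1=\pm f[1]$, and all other $P_i$ zero. Thus $G=Q\oplus P[1]$ and $d$ is negligible. If $\Phi(X)$ has dimension $(p|q)$, then $\Phi(G)$ has dimension $(p+r|q+r)$.

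Let $\lambda$ consist of $p+1$ parts equal to $q+1$, and put $n=(p+1)(q+1)$. On $X^{\otimes n}$ the element $e_\lambda$ acts as an idempotent ghost, so it acts as zero. By Lemma \ref{lkey} its action on $G^{\otimes n}$ is negligible. This action is non-zero, since it is non-zero on $\Phi(G)^{\otimes n}$. Now $G^{\otimes n}$ is the sum of the $S_n$-stable objects $\bigoplus_{|I|=m}P_I\in\hw[m]$. On one of them $e_\lambda$ is a non-zero negligible idempotent. Its image, shifted by $[-m]$, contradicts (v).

\smallskip
{\bf (vi) $\implies$ (i).} By part I it suffices to verify the second half of Theorem \ref{ttrans}(iii). We use Jannsen's argument \cite{jan}. Put $F=\en(\one)$. For $P,Q\in\hw$ let $R$ be the image of $\en(P\oplus Q)$ in $\en_K\Phi(P\oplus Q)$. By (vi), the $F$-valued form $(x,y)\mapsto\tr(xy)$ on $R$ is non-degenerate.

If $x_1,\dots,x_s\in R$ are linearly independent over $F$, then there are $y_k\in R$ with $\tr(y_kx_l)=\delta_{kl}$. So the $x_l$ are also independent over $K$. Hence $R$ is finite-dimensional over $F$. If $x$ lies in its radical, then all the $xy$ are nilpotent and have zero supertrace, so $x=0$. Thus $R$ is semi-simple. For $f:P\to Q$ there is therefore $y\in R$ with $\Phi(f)y\Phi(f)=\Phi(f)$. The component $g:Q\to P$ of a lift of $y$ has the required property.
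\end{proof}

\section{Examples, counterexamples, and motives}\label{sex}

In \S\ref{sq} we compare degeneration with the stability of $\hw$ under truncations. In \S\ref{ssharp} we test the hypotheses of our theorems. Motives are treated in \S\ref{smot}.

Below $F$ is a field, and $\mathcal A$ is the category of finite-dimensional $F$-representations of the quiver $\bullet\to\bullet$. Its three indecomposable objects form a non-split exact sequence $0\to a\to b\to c\to0$. They have no self-extensions, and the only non-zero groups $\operatorname{Ext}^s$ between distinct ones are $\operatorname{Hom}(a,b)$, $\operatorname{Hom}(b,c)$, and $\operatorname{Ext}^1(c,a)$.

\subsection{Degeneration and truncations of the heart of \texorpdfstring{$w$}{w}}\label{sq}

Both implications asked about in \cite[Remark 3.2.4(1)]{btrans} fail.

\begin{pr}
On $\cu=D^b(\mathcal A)$ there are bounded pairs $(t,w)$ of each of the following types.

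1. All $T(X)$ degenerate at $E_2$ and $\hrt$ is semi-simple, but $\tau_{=1}$ does not preserve $\hw$.

2. All $\tau_{=n}$ preserve $\hw$, but some $T(X)$ does not degenerate at $E_2$.
\end{pr}
\begin{proof}
1. Put $\au_0=\add a$, $\au_1=\add c[1]$, and $\au_i=0$ otherwise. This family is admissible, and the resulting heart $\add(a\oplus c[1])$ is semi-simple. Corollary \ref{cclass} applies to $\bu=\add(a\oplus b)$. We have $\tau_{=1}b=c\notin\bu$.

2. Take the canonical $t$ and $\hw=\add(b\oplus a[-1])$. This category is negative, generates $\cu$, and is stable under all $\tau_{=n}$. Yet $a\in\cu^{w=1}$ is a subobject of $b\in\cu^{w=0}$, so condition (ii) of Theorem \ref{tmain} fails.
\end{proof}

\begin{rema}
In the first example one may also take $\bu=\add(b\oplus c)$. So, unlike in the transversal case, the family $\{\au_i\}$ does not determine $w$, and $\bu$ cannot be omitted from Corollary \ref{cclass}.
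\end{rema}

\subsection{On the hypotheses of the theorems}\label{ssharp}

\begin{pr}\label{punb}
There are transversal pairs $(t,w)$, with $t$ non-degenerate, of each of the following types.

1. The pair is strictly compatible, but the conclusion of Proposition \ref{pcopr} fails.

2. The pair is not strictly compatible.
\end{pr}

Thus the restriction to $\cu^b$ in Theorem \ref{tmain}(iv) and the boundedness of $t$ in Theorem \ref{ttrans} are both needed.

\begin{proof}
1. Let $\cu\subset D(\mathcal A)$ consist of the $X$ with $H^n(X)\in\add b$ for almost all $n$. This is a triangulated subcategory, and the canonical $t$-structure restricts to it. Define $\cu^{w\le0}$ by the conditions $H^n=0$ for $n<0$ and $H^0\in\add a$. Define $\cu^{w\ge1}$ by $H^n=0$ for $n>0$ and $H^0\in\add c$.

Every complex over $\mathcal A$ is isomorphic to the sum of its shifted cohomology objects, $a$ is projective, and $c$ is injective. So these classes are orthogonal. Weight decompositions are obtained by writing $H^0(X)$ as an extension of an object of $\add c$ by one of $\add a$. The pair is transversal and satisfies Theorem \ref{tmain}(ii), with $\au_{\le0}=\add a$ and $\au_{\ge1}=\add c$. An object of $\cu$ with all cohomology in one of these two categories is bounded. So $\bigoplus_{n\in\z}b[n]$ is not an extension of two such objects.

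2. Consider the graded category with two objects $E,X$, both with endomorphism algebra $F$, with $\operatorname{Hom}^*(X,E)=0$, and with $\operatorname{Hom}^n(E,X)$ equal to $F$ for $n\ge0$ and to $0$ for $n<0$. Let $\cu$ be the homotopy category of its pretriangulated hull. Then $\cu=\lan X\ra*\lan E\ra$. For any $Y\in\cu$ the spaces $\bigoplus_{n\ge0}\cu(E[n],Y)$ and $\bigoplus_{n\ge0}\cu(Y,E[n])$ are finite-dimensional.

Put $\cu^{t\le0}=\cu^{w\ge0}=\add\{E[n]:n\ge0\}$, and let $\cu^{t\ge1}$ and $\cu^{w\le-1}$ be the right and left orthogonals of this class. The evaluation and coevaluation morphisms
$$\bigoplus_{n\ge0}\cu(E[n],Y)\otimes E[n]\to Y,\qquad Y\to\bigoplus_{n\ge0}\cu(Y,E[n])^*\otimes E[n]$$
give $t$-decompositions and weight decompositions. Both hearts equal $\add E$, so the pair is transversal. We have $H^n(Y)=\cu(E,Y[n])\otimes E$. An object outside $\lan E\ra$ has infinitely many non-zero cohomology objects, so $t$ is non-degenerate. Finally, $X\in\cu^{w\le-1}$ and $H(X)=E\in\cu^{w\ge0}$, which violates Theorem \ref{tmain}(ii).
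\end{proof}

\begin{pr}
There are non-transversal tensor pairs on rigid categories of each of the following types.

1. $\hrt$ has a fibre functor in characteristic zero.

2. $\hrt$ has a fibre functor in positive characteristic, and $\hw\subset\hrt$.
\end{pr}

Thus the conditions of Theorem \ref{ttens}(II) are not automatic, and their equivalence fails in positive characteristic.

\begin{proof}
1. Let $\cu$ be the bounded homotopy category of finitely generated graded free $\q[x]$-modules, where $\deg x=1$. Put $L=x\q[x]$. Then $\cu(L^{\otimes i},L^{\otimes j}[s])$ is $\q$ if $s=0$ and $i\ge j$, and is zero otherwise. Hence the family $\au_i=\add L^{\otimes i}[2i]$ is admissible. The corresponding heart is $\add\bigcup_i\au_i$. As a tensor category it is equivalent to the category of representations of $\mathbb G_m$.

Let $C$ be the cone of $L\to\one$, and put $C_i=C\otimes L^{\otimes i}[i]$. Then $C_i\otimes C_j\cong C_{i+j}\oplus C_{i+j+1}$, and the dual of $C_i$ is $C_{-i-1}$. So $\bu=\add\{\one,C_i:i\in\z\}$ is closed under tensor products and duals. Since $\cu(\one,C_i[s])=0$ unless $i=s=0$, it is negative. The triangles $L^{\otimes i}[i]\to C_i\to L^{\otimes(i+1)}[i+1]$ show that it generates $\cu$. So $\bu$ is the heart of a weight structure, and we obtain a tensor pair. But $\tau_{=1}C=L[1]$ is not in $\bu$, because $\cu(L[1],\one[1])\ne0$.

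2. Take the bounded derived category of finite-dimensional representations of $SL_2$ over an algebraically closed field of positive characteristic, with its canonical $t$-structure. Tilting modules form a negative generating subcategory closed under $\otimes$; see \cite[Chapter II.E]{jantzen}. For the corresponding $w$ we have $\hw\subset\hrt=\au_0$. Since $\hrt$ is not semi-simple, the pair is not transversal.
\end{proof}

\subsection{Mixed motives in arbitrary characteristic}\label{smot}

Let $k$ be a perfect field and $\ell\ne\operatorname{char}k$ a prime. Let $DM_{gm}(k)$ be the rigid tensor triangulated category of geometric Voevodsky motives with rational coefficients. It carries the bounded Chow weight structure, whose heart is the category of Chow motives \cite[\S6]{bws}. Following \cite[\S1.2]{beil}, call a $t$-structure on it {\it motivic} if it is non-degenerate and both $\otimes$ and the $\ell$-adic realization are $t$-exact.

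\begin{coro}
If $DM_{gm}(k)$ has a motivic $t$-structure, then this $t$-structure is transversal to the Chow weight structure. In particular, mixed motives then have an exact weight filtration with semi-simple factors.
\end{coro}
\begin{proof}
We use \cite[\S\S1.3--1.4]{beil}, where the characteristic of $k$ is arbitrary. It is shown there that a motivic $t$ is bounded, that $\q(1)\in\hrt$, and that the realization is a fibre functor on $\hrt$. It is also deduced from the hard Lefschetz theorem that $M(X)\cong\bigoplus_n\tau_{=n}M(X)$ for every smooth projective $X$.

Thus the objects $(\tau_{=n}M(X))(j)[2j]$ are Chow motives and are shifts of objects of $\hrt$. They densely generate $DM_{gm}(k)$. So condition (ii) of Theorem \ref{ttens}(II) holds. The last assertion follows from Theorem \ref{ttrans}.
\end{proof}

\begin{rema}
In \cite{bmm}, transversality for motives over a very reasonable base scheme of characteristic $p$ is deduced from two assumptions on motives over a universal domain of characteristic $p$: that the motivic $t$-structure exists, and that it is transversal to the Chow weight structure. By the corollary, the second assumption follows from the first.
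\end{rema}

\end{document}
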